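\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\N{\mathbb{N}}
\def\L{\mathcal{L}}
\def\S{\mathcal{S}}
\def\Var{\operatorname{Var}}
\def\Cov{\operatorname{Cov}}

\begin{document}
\title[Sharp variance criteria for steady state sensitivity]{Sharp variance criteria for steady state sensitivity analysis of continuous time Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study centered likelihood ratio estimators of steady-state sensitivities. Wang and Plech\'a\v{c} proved that their variance is bounded in time when the chain satisfies a Foster--Lyapunov condition and has bounded intensities. We give a necessary and sufficient condition for bounded variance, with an asymptotic formula for the variance, and assume no rate of mixing. If the observable and the perturbed intensity grow like the powers $V^p$ and $V^q$ of a Lyapunov function, the variance converges whenever $2p+q\le1$ and $(p,q)\ne(0,1)$, and this range is optimal. For every weakly reversible mass action network and every polynomial observable, the estimators are asymptotically unbiased and their variance converges, with no further hypothesis. A bimolecular example shows that in general the variance can grow exponentially.
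\end{abstract}
\maketitle

\section{Introduction}
Models in systems biology, surface chemistry and queueing depend on rate constants that are uncertain or have to be optimized. For an ergodic continuous time Markov chain (CTMC) $X$ with stationary distribution $\pi_c$, the influence of a constant $c$ on an observable $f$ is measured by $\partial_c\pi_c(f)$. Monte Carlo methods for this derivative use finite differences, pathwise derivatives, couplings \cite{WR}, or the likelihood ratio (LR). The LR method simulates only the unperturbed chain and weights it by a martingale $Z$. Its centered versions, the CLR and integral type CLR estimators, are
\begin{equation}\label{eq:est}
\frac{Z(t)}t\int_0^t\big(f(X(s))-\pi(f)\big)\,ds,\qquad
\frac1t\int_0^t\big(f(X(s))-\pi(f)\big)Z(s)\,ds .
\end{equation}
Unlike regenerative estimators \cite{GL}, they do not require observing returns to a fixed state.

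Glynn and Olvera-Cravioto \cite{GO} found the weak limits of these estimators in discrete time, and the variances of those limits. Wang and Plech\'a\v{c} \cite{WP} treated CTMCs and proved that the variance of the estimators themselves stays bounded. They assume a drift condition with Lyapunov function $V$, an observable of order $\sqrt V$ with bounded increments, and bounded intensities. They remark that intensities of order $V^{1/4}$ can be allowed, but their continuity assumption on the generator still forces the perturbed intensity to be bounded. Bounded variance was later proved for diffusions on a torus and for Langevin dynamics \cite{PSW1,PSW2}. All these results give sufficient conditions and rely on exponential ergodicity. Mass action intensities, however, are typically unbounded, and even detailed balanced networks need not be exponentially ergodic \cite{KK}.

\medskip
We answer three questions. First, exactly when is the variance bounded, and what is its asymptotic value? Theorem~\ref{thm:main} gives a criterion in terms of one excursion of the chain. It is a counterpart, for products, of the limit theorems for a single cumulative process in \cite{GW,Ja}. Second, how much growth does the drift condition permit? Theorem~\ref{thm:drift} finds the exact range of exponents. It contains the variance bounds of \cite{WP} and upgrades them to convergence. Third, can the hypotheses be read off the reaction graph? Theorem~\ref{thm:wr} shows that weak reversibility is enough.

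Positive recurrence of weakly reversible networks was recently proved in \cite{CC,PDZ}, and \cite{PDZ} also estimates the stationary distribution. We need higher moments of the return time, uniformly in the rate constants, and give a self-contained proof of these. It uses a convex polyhedral substitute for the entropy. This idea comes from the deterministic theory; see \cite{Cr} and the proofs of persistence and permanence in \cite{OA}. We claim no novelty for that device or for positive recurrence.

\medskip
Section~\ref{sec:frame} sets up the framework and Section~\ref{sec:sens} identifies the sensitivity. Section~\ref{sec:var} proves the criterion, which is applied in Sections~\ref{sec:drift} and~\ref{sec:wr}. Section~\ref{sec:ex} presents two benchmarks that establish optimality.

\section{Mathematical framework}\label{sec:frame}
\subsection{The chain and the estimators}
The chain lives on a set $E\subset\N^d$ and has $m$ reaction channels. Channel $j$ moves $x$ to $x+\nu_j$, $\nu_j\ne0$, with intensity $a_j(x)=c_jb_j(x)$. It fires $R_j(t)$ times in $(0,t]$, and these counts generate the filtration $\mathcal F_t$. The generator is
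\[
\L\phi(x)=\sum_ja_j(x)\big(\phi(x+\nu_j)-\phi(x)\big).
\]
We vary $c=c_1$ near $c^*>0$ and omit the subscript $c$ at $c^*$. The initial state $o\in E$ is arbitrary but fixed. Put $\bar f=f-\pi(f)$ and
\[
A(t)=\int_0^t\bar f(X(s))\,ds,\qquad Z(t)=\frac1{c^*}\Big(R_1(t)-\int_0^ta_1(X(s))\,ds\Big).
\]
We write either estimator in \eqref{eq:est} as $\S(t)=G(t)/t$, and set $\kappa=1$ for the CLR estimator and $\kappa=0$ for the integral type. If a path is cut at a visit to $o$, and primes mark the functionals of the two pieces, then
\begin{equation}\label{eq:concat}
G=G'+G''+Z'A''+\kappa A'Z''.
\end{equation}
We use $C$ for generic constants and $\|\cdot\|_r$ for $L^r(\P)$ norms. A variable outside $L^2$ has variance $+\infty$.

\subsection{Assumptions and cycle variables}
\begin{assumption}\label{as:basic}
The chain is irreducible, nonexplosive and positive recurrent, with $\pi(|f|)<\infty$ and $0<\pi(a_1)<\infty$. When $\kappa=0$, also $\pi(f^2)<\infty$.
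\end{assumption}

Let $0=T_0<T_1<\cdots$ be the times of entrance into $o$. Put $\tau=T_1$, $\bar\tau=\E\tau$, and
\[
\xi_s=A(s\wedge\tau),\qquad\zeta_s=Z(s\wedge\tau),\qquad\eta_s=G(s\wedge\tau),\qquad k(s)=\E[\xi_s^2;\tau>s].
\]
Let $\xi=\xi_\tau$, $\zeta=\zeta_\tau$, $\zeta^*=\sup_s|\zeta_s|$ and $\xi^\#=\int_0^\tau|\bar f(X(s))|\,ds$. Note that $|\eta_s|\le\xi^\#\zeta^*$. The cycle formula $\E\int_0^\tau\phi(X(s))\,ds=\bar\tau\pi(\phi)$ shows that $\E\xi=0$ and that $\zeta_s$ is a centered $L^2$-bounded martingale. In particular $\zeta^*\in L^2$. Since $\P(X(s)=x)\le\pi(x)/\pi(o)$, we also have $\E Z(t)^2\le Ct$. Define
\[
\sigma_Z^2=\frac{\E\zeta^2}{\bar\tau}=\frac{\pi(a_1)}{(c^*)^2},\qquad
\sigma_A^2=\frac{\E\xi^2}{\bar\tau},\qquad\rho=\frac{\E[\xi\zeta]}{\bar\tau},\qquad
v=\frac{1+\kappa}2\,\sigma_A^2\sigma_Z^2+\kappa\rho^2 .
\]
The constant $v$ is the variance of the weak limit found in \cite{GO,WP}.

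\subsection{Renewal estimates}
Write $A_i=A(T_i)$ and $Z_i=Z(T_i)$, and let
\[
U(ds)=\sum_{i\ge0}\P(T_i\in ds)=\delta_0(ds)+u(s)\,ds .
\]
Define $u_{az}(s)\,ds=\sum_{i\ge1}\E[A_iZ_i;T_i\in ds]$, and define $u_a,u_z,u_{aa},u_{zz}$ in the same way.

\begin{lemma}\label{lem:ren}
Under Assumption~\ref{as:basic} the following hold, and the densities involved are locally bounded.
\begin{enumerate}
\item[(i)] $u$ has bounded variation and $u(s)\to1/\bar\tau$.
\item[(ii)] $u_z(s)=o(\sqrt s)$ and $u_{zz}(s)=\sigma_Z^2s/\bar\tau+o(s)$. Given $X(t)=o$, the variable $Z(t)$ has mean $o(\sqrt t)$ and variance $\sigma_Z^2t+o(t)$.
\item[(iii)] If $\E\xi^2<\infty$, then $u_a(s)=o(\sqrt s)$, $u_{aa}(s)=\sigma_A^2s/\bar\tau+o(s)$ and $u_{az}(s)=\rho s/\bar\tau+o(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_{xy}(s)$ be the transition function and $\omega=\sum_ja_j(o)$. Then $u(s)=\sum_jP_{o,o-\nu_j}(s)a_j(o-\nu_j)$, which tends to $\pi(o)\omega=1/\bar\tau$. By the backward equation,
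\[
|P_{ox}'(s)|\le\sum_ja_j(o)\,|P_{o+\nu_j,x}(s)-P_{ox}(s)|.
\]
Each difference is at most the probability that two independent copies have not met by time $s$. The pair of copies is positive recurrent, so this probability is integrable. This proves (i).

Let $\psi$ be one of $\zeta,\zeta^2$ or, under (iii), one of $\xi,\xi^2,\xi\zeta$. A cycle starts with an exponential holding time that is independent of the rest of the cycle, and $A,Z$ are linear during that time. Hence $\E[\psi;\tau\in ds]$ has a bounded integrable density $F_\psi$. Extend $u$ by zero to $s<0$ and put
\[
H_\psi(s)=U*F_\psi(s)=F_\psi(s)+\E[\psi\,u(s-\tau)].
\]
This function is bounded and its last term tends to $\E\psi/\bar\tau$. Thus $U*H_\psi(s)=s\,\E\psi/\bar\tau^2+o(s)$. If $\psi$ is $\xi$ or $\zeta$, we may replace $u(s-\tau)$ by $u(s-\tau)-u(s)$. Then (i) and $\E(\tau\wedge t)^2=o(t)$ give
\[
\int_0^t|H_\psi|\le\E|\psi|+C\,\E[|\psi|(\tau\wedge t)]=o(\sqrt t).
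\]
Expanding the sums over cycles yields
\[
u_z=U*H_\zeta,\qquad u_{az}=U*H_{\xi\zeta}+2\,U*H_\xi*H_\zeta,
\]
and the analogous formulas for the other densities. The triple convolution is $o(s)$, so the asymptotics follow. Finally, decomposing at the last entrance into $o$,
\[
\E[Z(t)^l;X(t)=o]=\sum_i\E\big[\big(Z_i-b_1(o)(t-T_i)\big)^le^{-\omega(t-T_i)};T_i\le t\big],\qquad l=1,2 .
\]
This gives the conditional moments in (ii).
\end{proof}

\section{Identification of the sensitivity}\label{sec:sens}
Formulas for the derivative are known under other hypotheses \cite{GL,DGK}. The following version uses the classical argument of differentiability in quadratic mean \cite{IH}. Let $B=\int_0^\tau b_1(X(s))\,ds$. The centering in $\xi$ and $\xi^\#$ is always at $c^*$.

\begin{theorem}\label{thm:sens}
Suppose that, for some $\delta>0$ and all $c$ near $c^*$, the chain is irreducible and recurrent and $\E_c[\tau^{1+\delta}+B^{1+\delta}+(\xi^\#)^2]\le C$. Then $\pi_c(f)$ is differentiable at $c^*$ with derivative $\rho$.
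\end{theorem}

\begin{proof}
The law of a cycle under $\P_c$ has density $L_c=(c/c^*)^{R_1(\tau)}e^{-(c-c^*)B}$. As $c\to c^*$, we have $L_c\to1$ in $L^1$, so the moment bound gives $\E_c\tau\to\bar\tau$ and $\E_cB\to\E B$. Also $Y_c=(\sqrt{L_c}-1)/(c-c^*)\to\zeta/2$ almost surely. With $\tilde c=\sqrt{cc^*}$ we have $\sqrt{L_c}=L_{\tilde c}\exp(-(\sqrt c-\sqrt{c^*})^2B/2)$. Therefore
\[
\E Y_c^2=\frac{2(1-\E\sqrt{L_c})}{(c-c^*)^2}\le\frac{\E_{\tilde c}B}{(\sqrt c+\sqrt{c^*})^2}\longrightarrow\frac{\E\zeta^2}4,
\]
and $Y_c\to\zeta/2$ in $L^2$. The variables $\xi(\sqrt{L_c}+1)$ are bounded in $L^2$ and tend to $2\xi$ almost surely, hence weakly. By the cycle formula,
\[
\frac{\pi_c(f)-\pi(f)}{c-c^*}=\frac{\E[Y_c\,\xi(\sqrt{L_c}+1)]}{\E_c\tau}\longrightarrow\rho .\qedhere
\]
\end{proof}

\section{Variance analysis of the centered estimators}\label{sec:var}
\begin{theorem}\label{thm:main}
Under Assumption~\ref{as:basic}, $\limsup_{t\to\infty}\Var\S(t)<\infty$ if and only if
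\begin{gather}
\E\xi^2<\infty,\qquad\int_0^tk(s)\,ds=O(t),\label{eq:H1}\\
\E\eta_t^2+\int_0^t\E\eta_s^2\,ds=O(t^2).\label{eq:H2}
\end{gather}
Condition \eqref{eq:H1} alone implies $\E\S(t)\to\rho$. When both conditions hold,
\[
\Var\S(t)=v+\Delta(t)+o(1),
\]
where
\[
\Delta(t)=\frac1{t^2}\int_{[0,t]}\E\eta_{t-s}^2\,U(ds)+\frac{\sigma_Z^2}{\bar\tau t^2}\int_0^t(t-s)k(s)\,ds .
\]
\end{theorem}

\begin{proof}
We assume \eqref{eq:H1} in the first three steps. The last step shows that \eqref{eq:H1} is necessary.

{\it Means of the stopped cycle.}
On the event that the chain stays at $o$ during $[0,r]$, $r\le1$, the cycle restarts at time $r$. This gives $k(s)\le C(1+k(s+r))$. Averaging over $r$, we get $\E\xi_s^2\le\E\xi^2+k(s)\le C(1+s)$.

Put $\alpha(s)=\E\xi_s$ and $\mu(s)=\E[\xi_s\zeta_s]$. For both estimators,
\[
\E|\eta_s|\le C\sqrt{1+s},\qquad\E\eta_s=\mu(s).
\]
For $\kappa=0$ this follows from $\pi(f^2)<\infty$, Fubini's theorem and the martingale property of $\zeta_s$. Let $\tilde k(s)=k(s)+\E[\xi^2;\tau>s]$. Since $(\xi_s,\zeta_s)=(\xi,\zeta)$ on $\{\tau\le s\}$, the Cauchy--Schwarz inequality gives
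\[
\alpha(s)^2\le2\tilde k(s)\,\P(\tau>s),\qquad(\mu(s)-\bar\tau\rho)^2\le2\tilde k(s)\,\E[(\zeta^*)^2;\tau>s].
\]
Here $\int_0^t\tilde k=O(t)$, both last factors tend to zero, and $\P(\tau>s)$ is integrable. Splitting the integrals at a large fixed time, we obtain
\begin{equation}\label{eq:means}
\int_0^t\alpha^2=o(t),\qquad\int_0^t|\alpha|=o(\sqrt t),\qquad\int_0^t(\mu-\bar\tau\rho)^2=o(t).
\end{equation}

{\it The predictable part.}
Let $r_i=t-T_i$, and let a superscript $i$ mark the cycle that starts at $T_i$. By \eqref{eq:concat}, $G(t)=M+\Pi$, where
\[
\Pi=\sum_{T_i\le t}\big(\mu(r_i)+Z_i\alpha(r_i)\big),\qquad M=\sum_{T_i\le t}(d_i'+d_i''),
\]
\[
d_i'=\eta^i_{r_i}-\mu(r_i),\qquad d_i''=Z_i\big(\xi^i_{r_i}-\alpha(r_i)\big)+\kappa A_i\zeta^i_{r_i}.
\]
For $\psi\ge0$, $l\in\{0,1\}$ and $t\ge1$,
\begin{equation}\label{eq:sq}
\E\Big(\sum_{0<T_i\le t}|Z_i|^l\psi(r_i)\Big)^2\le Ct^l\Big(\int_0^t\psi^2+\Big(\int_0^t\psi\Big)^2\Big).
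\end{equation}
To see this, expand the square and use $|Z_iZ_j|\le2Z_i^2+(Z_j-Z_i)^2$ for $i<j$. Then restart the chain at $T_i$ and use $u\le C$ and $u_{zz}\le Ct$ on $[0,t]$.

Apply \eqref{eq:sq} to $(l,\psi)=(1,|\alpha|)$ and $(0,|\mu-\bar\tau\rho|)$, and use \eqref{eq:means}. The term $i=0$ of $\Pi$ is $O(\sqrt t)$. Hence $\|\Pi-\bar\tau\rho N\|_2=o(t)$, where $N=\#\{i\ge1:T_i\le t\}$. By Lemma~\ref{lem:ren}(i), $\E N=\int_0^tu\sim t/\bar\tau$ and $\E N(N-1)=2\int_0^tu*u\sim t^2/\bar\tau^2$. Thus $\Pi/t\to\rho$ in $L^2$.

{\it The martingale part.}
The terms of $M$ are martingale differences and are absolutely summable in $L^1$. So $\E M=0$, which proves $\E\S(t)\to\rho$. Moreover $\E M^2$ is the sum of their second moments, finite or not. By \eqref{eq:means},
\[
Q:=\E\sum_{T_i\le t}(d_i')^2=\int_{[0,t]}\E\eta_{t-s}^2\,U(ds)+O(t).
\]
Writing $r=t-s$, we also have
\[
\E\sum_{T_i\le t}(d_i'')^2=\int_0^t\big(u_{zz}(s)\Var\xi_r+\kappa u_{aa}(s)\E\zeta_r^2+2\kappa u_{az}(s)\mu(r)\big)\,ds .
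\]
The three functions of $r$ have $L^1[0,t]$ norms $O(t)$. We may therefore replace the densities by their linear asymptotes, at a cost $o(t^2)$. Now $\Var\xi_r=\E\xi^2+k(r)-\E[\xi^2;\tau>r]-\alpha(r)^2$ and $\E\zeta_r^2\to\E\zeta^2$. By \eqref{eq:means} the integral equals
\[
vt^2+\frac{\sigma_Z^2}{\bar\tau}\int_0^t(t-s)k(s)\,ds+o(t^2).
\]
If $Q=\infty$, it follows that $\E M^2=\infty$. If $Q<\infty$, the cross term is
\[
\E\sum_{T_i\le t}d_i'd_i''=\int_0^t\big(u_z(s)\Cov(\eta_r,\xi_r)+\kappa u_a(s)\Cov(\eta_r,\zeta_r)\big)\,ds .
\]
The function $w=(u_z^2+u_a^2)/u$, with $0/0=0$, is at most $u_{zz}+u_{aa}$ almost everywhere. It is also $o(s)$ by Lemma~\ref{lem:ren}. By Cauchy--Schwarz, the cross term is bounded in absolute value by
\[
CQ^{1/2}\Big(\int_0^tw(s)\,(\E\xi_r^2+\E\zeta_r^2)\,ds\Big)^{1/2}=o(t)\,Q^{1/2}.
\]
Altogether,
\[
t^{-2}\E M^2=v+\Delta(t)+o\big(1+\Delta(t)^{1/2}\big),\qquad\sqrt{\Var\S(t)}=\|M\|_2/t+o(1).
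\]
So the variance is bounded exactly when $\Delta$ is, and then it has the stated expansion. The density $u$ is bounded, and bounded away from zero for large $s$. Hence, given \eqref{eq:H1}, boundedness of $\Delta$ is equivalent to \eqref{eq:H2}.

{\it Necessity of \eqref{eq:H1}.}
Suppose that $\Var G(t)=O(t^2)$. Let $(A',Z',G')$ have the law of $(A,Z,G)(t)$ given $X(t)=o$. Let $(A'',Z'',G'')$ be independent of it, with either the same law or the unconditioned law. In both cases \eqref{eq:concat} has the law of $G(2t)$ conditioned on an event whose probability is bounded below. Such conditioning increases a variance by at most a bounded factor. Therefore
\begin{equation}\label{eq:two}
\Var(Z'A''+\kappa A'Z'')=O(t^2).
\end{equation}
Recall from Lemma~\ref{lem:ren}(ii) that $\E Z'=o(\sqrt t)$ and $\Var Z'\sim\sigma_Z^2t$.

Let $\kappa=1$ and take the same law. Fixing a value of $(A',Z')$ with $Z'\ne0$ shows that $A''\in L^2$. The variance in \eqref{eq:two} then equals
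\[
2\Var(Z'\,\E A'+A'\,\E Z')+2\Var A'\Var Z'+2\Cov(A',Z')^2 .
\]
The middle term gives $\Var A'=O(t)$, and then the first gives $\E A'=O(\sqrt t)$. Hence $\|A'Z''\|_2=O(t)$ for either law of $Z''$.

Now take the unconditioned law. For both values of $\kappa$ we get $\Var Z'\cdot\E(A'')^2\le\Var(Z'A'')=O(t^2)$. That is, $\E A(t)^2=O(t)$.

Let $\theta$ be an independent exponential time of rate $\lambda$, and put $\phi=\E e^{i\delta\sqrt\lambda A(\theta)}$. For a small fixed $\delta>0$, the last bound gives $|\phi|\ge1/2$ for all small $\lambda$. Restarting at $\tau$ gives
\[
|\phi|\,\big|1-\E e^{-\lambda\tau+i\delta\sqrt\lambda\xi}\big|\le\P(\theta<\tau)\le\lambda\bar\tau .
\]
Hence $\E[e^{-\lambda\tau}(1-\cos(\delta\sqrt\lambda\xi))]\le2\lambda\bar\tau$. Fatou's lemma yields $\E\xi^2<\infty$.

Finally, $N+1$ is a stopping time for the sequence of cycles. Doob's inequality and Wald's identity give $\E A_N^2\le4\,\E\xi^2\,\E(N+1)=O(t)$. Thus
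\[
\int_{[0,t]}k(t-s)\,U(ds)=\E(A(t)-A_N)^2=O(t).
\]
Since $u(s)\to1/\bar\tau$, this implies $\int_0^tk=O(t)$.
\end{proof}

\begin{corollary}\label{cor:suff}
Under Assumption~\ref{as:basic}, $\Var\S(t)\to v$ in each of the following cases.
\begin{enumerate}
\item[(i)] $\xi^\#\in L^2$, and $\E\eta_s^2$ is locally bounded and $o(s)$.
\item[(ii)] $f$ and $a_1$ are bounded and $\E\tau^2<\infty$.
\end{enumerate}
If $\E\tau^2=\infty$, the variance is unbounded for the indicator of $o$.
\end{corollary}

\begin{proof}
In case (i), $k(s)\le\E[(\xi^\#)^2;\tau>s]\to0$, so $\Delta(t)\to0$. In case (ii), put $T=\tau\wedge s$. H\"older's inequality and \eqref{eq:bdg} give
\[
\E\eta_s^2\le C\|T\|_3^2\,\big\|\sup_{r\le s}|\zeta_r|\big\|_6^2\le C(1+\E T^3)=o(s),
\]
so (i) applies. For the indicator of $o$, the variable $\xi+\pi(o)\tau$ is exponential. Thus $\xi\in L^2$ only if $\tau\in L^2$.
\end{proof}

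\begin{remark}
The uncentered estimators are obtained by adding $\pi(f)Z(t)$ and $\pi(f)t^{-1}\int_0^tZ$, respectively. When the centered variance is bounded, their variances are therefore $\pi(f)^2\sigma_Z^2t+o(t)$ and $\pi(f)^2\sigma_Z^2t/3+o(t)$.
\end{remark}

\section{Variance under the drift condition}\label{sec:drift}
We now adopt the irreducibility and drift assumptions of \cite{WP}.

\begin{assumption}\label{as:drift}
The chain is irreducible and $a_1\not\equiv0$. There are a function $V\ge1$ with finite sublevel sets, a finite set $D$ and constants $\alpha_1,\alpha_2>0$ such that $\L_cV\le-\alpha_1V+\alpha_2\mathbf1_D$ for all $c$ near $c^*$.
\end{assumption}

The chain is then nonexplosive and positive recurrent, with $\pi_c(V)<\infty$ \cite{MT}.

\begin{theorem}\label{thm:drift}
Let Assumption~\ref{as:drift} hold, and let $|f|\le CV^p$ and $a_1\le CV^q$ with $p,q\ge0$. If
\begin{equation}\label{eq:range}
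2p+q\le1\quad\text{and}\quad(p,q)\ne(0,1),
\end{equation}
then both estimators satisfy $\E\S(t)\to\partial_c\pi_c(f)|_{c=c^*}$ and $\Var\S(t)\to v$. For every other pair $(p,q)$ there is an example, satisfying also Assumption~\ref{as:basic}, in which the CLR variance is unbounded.
\end{theorem}

\begin{proof}
The examples are given in Section~\ref{sec:ex}. Assume \eqref{eq:range}.

Let $g_c(x)$ be the mean time spent in $D$ before hitting $o$. Since $D$ is finite, $g_c$ is bounded uniformly for $c$ near $c^*$. Off $o$ we have $\L_c(V+\alpha_2g_c)\le-\alpha_1V$. Dynkin's formula, and conditioning on the first jump when $x=o$, give a $\gamma>0$ such that
\begin{equation}\label{eq:decay}
\E_c[V(X(s));s<\tau\mid X(0)=x]\le CV(x)e^{-\gamma s}.
\end{equation}
By Minkowski's inequality, $\int_0^\tau V(X(s))^a\,ds$ is bounded in $L^{1/a}(\P_c)$ for $0<a\le1$, uniformly in $c$. Since $p\le1/2$ and $q<1$, Theorem~\ref{thm:sens} applies and $\xi^\#\in L^2$. It remains to check the condition on $\eta_s$ in Corollary~\ref{cor:suff}(i).

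If $q>0$, we may take $p=(1-q)/2>0$. Then $\xi^\#\in L^{1/p}$, and $\zeta^*\in L^{2/q}$ by \eqref{eq:bdg}. H\"older's inequality gives $\xi^\#\zeta^*\in L^2$, which suffices.

If $q=0$, then $b_1$ is bounded and $\bar f^2\le CV$. Fix $c>c^*$ with $(c-c^*)\sup b_1\le\gamma/2$. Changing the measure in \eqref{eq:decay} gives
\[
\E\big[V(X(r))(c/c^*)^{R_1(r)};r<\tau\big]\le Ce^{-\gamma r/2}.
\]
As $|Z(r)|\le C(R_1(r)+r)$, the norm $\|\bar f(X(r))Z(r)\mathbf1_{r<\tau}\|_2$ is integrable in $r$. Hence $\eta_s$ is bounded in $L^2$ when $\kappa=0$. For $\kappa=1$ there is the additional term $\int_0^s\bar f(X(r))\mathbf1_{r<\tau}(\zeta_s-\zeta_r)\,dr$. Since $\E[(\zeta_s-\zeta_r)^2\mid\mathcal F_r]\le C\,\E[\tau\wedge s\mid\mathcal F_r]$, its $L^2$ norm is at most
\[
C\sqrt s\int_0^\infty\E\Big[V(X(r))\frac{\tau\wedge s}s;\,r<\tau\Big]^{1/2}dr .
\]
This is $o(\sqrt s)$ by \eqref{eq:decay} and dominated convergence.
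\end{proof}

The case $(p,q)=(1/2,0)$ contains the variance bounds of \cite{WP}. It needs no condition on the increments of $f$ or on the other intensities. For observables with bounded increments, the exponent $1/4$ suggested in \cite{WP} can be replaced by $1/3$.

\begin{corollary}\label{cor:lip}
Let Assumption~\ref{as:drift} hold, let $f$ have bounded increments along the jumps, and let $a_j\le CV^{1/3}$ for all $j$. Then the limits in Theorem~\ref{thm:drift} hold. The exponent $1/3$ cannot be increased.
\end{corollary}

\begin{proof}
The difference $|f(x)-f(o)|$ is at most $C$ times the mean number of jumps needed to reach $o$ from $x$. By \eqref{eq:decay} and Jensen's inequality, this mean is at most $CV(x)^{1/3}$. Take $p=q=1/3$. Optimality is shown in Section~\ref{sec:switch}.
\end{proof}

\section{Weakly reversible reaction networks}\label{sec:wr}
A mass action network has reactions $y_j\to y_j'$ with $y_j,y_j'\in\N^d$ and $\nu_j=y_j'-y_j$. Its intensities are $a_j(x)=c_j\,x!/(x-y_j)!$ for $x\ge y_j$, and zero otherwise. It is \emph{weakly reversible} if every reaction lies on a directed cycle of reactions. Each transition $z+y_j\to z+y_j'$ can then be undone by transitions with the same $z$, so communicating classes are closed.

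Fix such a network, a class $E$ with at least two states, and $o\in E$. Write $|x|=\sum_ix_i$. In this section $(c_1,\dots,c_m)$ ranges over a compact subset of $(0,\infty)^m$, and all constants are uniform on that set. We use Dickson's lemma: a subset of $\N^d$ has finitely many minimal elements, and each of its points lies above one of them.

The first lemma gives a negative drift where the populations are approximately $n^{r_1},\dots,n^{r_d}$. The factor $g$ compensates for reactions that are blocked by a missing species.

\begin{lemma}\label{lem:slope}
For each $r\in[0,1]^d\setminus\{0\}$ there is $\varepsilon=\varepsilon(r)\in(0,1/2)$ with the following property. If $n\ge1/\varepsilon$ and $\mu$ is a probability measure on
\[
\Omega=\{x\in E:\ |\log_n(1+x_i)-r_i|\le\varepsilon\ \text{for all }i\},
\]
then some function $g:\N^d\to[0,1]$ satisfies
\begin{equation}\label{eq:slope}
\sum_x\mu(x)\sum_ja_j(x)\big(n^{r\cdot\nu_j/2}g(x+\nu_j)-g(x)\big)\le-n^{-1/\varepsilon}.
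\end{equation}
\end{lemma}

\begin{proof}
Suppose not, and take a sequence of counterexamples with $\varepsilon\to0$. All limits below are along this sequence. Uniformly for $x\in\Omega$ with $x\ge y_j$, we have $a_j(x)=n^{r\cdot y_j+o(1)}$. After passing to a subsequence,
\[
F(w)=\lim\log_n\mu\{x:x\ge w\}\in[-\infty,0]
\]
exists for every $w\in\N^d$. The function $F$ is nonincreasing. Take $g=n^F$ and put $\psi_y(z)=F(z+y)+r\cdot y/2$. The term of \eqref{eq:slope} with reaction $j$ and $x=z+y_j$ equals
\begin{equation}\label{eq:term}
\mu(z+y_j)\,n^{r\cdot y_j/2+o(1)}\big(n^{\psi_{y_j'}(z)}-n^{\psi_{y_j}(z)}\big).
\end{equation}
Call $(j,z)$ \emph{ascending} if $\psi_{y_j'}(z)>\psi_{y_j}(z)$. Only ascending pairs contribute positive terms.

{\it Existence of an ascending pair.}
Consider the states $w\in\N^d$ from which some $w'$ with $r\cdot w'<r\cdot w$ is reachable. This set is closed upwards. It eventually contains $\Omega$, because $r\cdot x\to\infty$ on $\Omega$ and $o$ is reachable. By Dickson's lemma, one of its minimal elements $w$ has $F(w)=0$. For the corresponding $w'$ we get $F(w')+r\cdot w'/2<F(w)+r\cdot w/2$. By weak reversibility there is a path from $w'$ to $w$, and one of its steps must be ascending.

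{\it The positive terms.}
For each $j$, take the minimal $z$ for which $(j,z)$ is ascending. Let $\Theta\in\mathbb R$ be the largest value of $\psi_{y_j'}(z)$ over these finitely many pairs. Fix one such pair $(j,z)$. By monotonicity of $F$, the positive terms \eqref{eq:term} with reaction $j$ and base point $z'\ge z$ sum to at most
\[
\mu\{x\ge z+y_j\}\,n^{r\cdot y_j/2+\Theta+o(1)}.
\]
Since $\psi_{y_j}(z)<\Theta$, all the positive terms together are eventually at most $n^{2\Theta-\delta}$, for some $\delta>0$.

{\it A larger negative term.}
Let $(j,z)$ be a pair that attains $\Theta$. A directed path of reactions leads from $y_j'$ to $y_j$. It contains a reaction $l$ with $\psi_{y_l}(z)\ge\Theta>\psi_{y_l'}(z)$. Put $w=z+y_l$.

By Dickson's lemma, the set $\{x\ge w:F(x)<F(w)\}$ is a finite union of sets $\{x\ge w'\}$ with $F(w')<F(w)$. Hence the set $\{x\ge w:F(x)=F(w)\}$ has mass $n^{F(w)+o(1)}$. On the latter set, the bracket in \eqref{eq:term} for reaction $l$ is at most $n^{\psi_{y_l'}(z)}-n^\Theta\le-n^\Theta/2$. These terms therefore sum to at most $-n^{2\Theta-o(1)}$.

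Thus the left side of \eqref{eq:slope} is at most $-n^{2\Theta-o(1)}$. Since $1/\varepsilon\to\infty$, \eqref{eq:slope} eventually holds, a contradiction.
\end{proof}

\begin{theorem}\label{thm:tail}
The chain is nonexplosive, and there are $K,\delta>0$ such that, for all large $n$,
\[
\P\Big(\tau>n^K\ \text{or}\ \sup_{s\le\tau}|X(s)|\ge n\Big)\le e^{-\delta n}.
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:affine} with the function $\varepsilon(r)$ of Lemma~\ref{lem:slope} and $\varepsilon(0)=1/4$. For each affine function $\ell$ in the resulting family put $h_\ell(x)=n^{\ell(x+\mathbf1)/2}$, and let $h=\max_\ell h_\ell$. Then
\begin{equation}\label{eq:h}
h(x)\ge1,\qquad h(x)=n^{t|x|/2+o(n)}\quad\text{uniformly in }x .
\end{equation}
Here $t>0$, since a member with slope zero cannot attain the maximum at $n\mathbf1$. Let $D_n=\{x\in E:\sqrt n<|x|<n\}$, with $n$ a large integer, and let $\sigma$ be the exit time from $D_n$. No member with slope zero attains the maximum on $D_n$.

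{\it The occupation measure.}
Start at $x_0\in D_n$, and let $\chi(x)$ be the mean time spent at $x$ before $\sigma$. It is finite, because $D_n$ is finite and $o\notin D_n$. Choose $\ell$, with slope $r\ne0$, such that $\chi(h\mathbf1_{h=h_\ell})\ge\chi(h)/C$. Let
\[
\Omega'=\{x\in D_n:h_\ell(x)\ge n^{-n^\gamma/2}h(x)\}.
\]
By Lemma~\ref{lem:affine}, $\Omega'$ lies in the set $\Omega$ of Lemma~\ref{lem:slope}. Apply that lemma to the normalization of $\chi h_\ell\mathbf1_{\Omega'}$, and obtain $g$. On $D_n\setminus\Omega'$ we have $\L(h_\ell g)\le n^Ch_\ell\le n^{C-n^\gamma/2}h$. Dynkin's formula now gives
\[
-h(x_0)\le\chi\big(\L(h_\ell g)\big)\le-\big(C^{-1}n^{-1/\varepsilon(r)}-n^{C-n^\gamma/2}\big)\chi(h).
\]
The family is finite, so there is a constant $K_1$ such that
\begin{equation}\label{eq:green}
\Gamma(x_0):=\E_{x_0}\int_0^\sigma h(X(s))\,ds\le n^{K_1}h(x_0),\qquad x_0\in D_n .
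\end{equation}
In this proof the subscript on $\E$ and $\P$ denotes the initial state.

{\it Leaving $D_n$.}
An upward exit requires a jump from a state with $|x|\ge n-C$, and the intensities on $D_n$ are at most $n^C$. If $|x_0|\le n/2$, then \eqref{eq:h} and \eqref{eq:green} give
\begin{equation}\label{eq:up}
\P_{x_0}(|X(\sigma)|\ge n)\le n^C\chi\{|x|\ge n-C\}\le n^{-tn/4+o(n)}\le e^{-n}.
\end{equation}
Extend $\Gamma$ by zero outside $D_n$. On $D_n$ we have $\L\Gamma=-h\le-n^{-K_1}\Gamma$ and $n^{-C}\le\Gamma\le n^{Cn}$. Hence $\P_{x_0}(\sigma>s)\le n^{Cn}\exp(-sn^{-K_1})$, which is at most $e^{-n}$ for $s=n^{K_1+2}$.

{\it Returning to $o$.}
At a state of large norm $i$, apply these bounds with $n=2i$. Except with probability $2e^{-2i}$, the norm falls to at most $\sqrt{2i}<i$ within time $(2i)^{K_1+2}$. Repeat this until the norm is below a large fixed $i_0$. The successive norms are distinct, so the total failure probability is at most $1/2$. From each of the finitely many states of norm below $i_0$, the chain enters $o$ within unit time with probability bounded below. Thus there are $K_2,\delta_1>0$ such that $\P_x(\tau\le n^{K_2})\ge\delta_1$ whenever $|x|<n$.

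Now start at $o$, and let $\sigma_n$ be the first time that $|X|\ge n$. The mean number of entrances into $D_n$ from below before time $s\wedge\sigma_n$ is at most $sn^C$. By \eqref{eq:up}, $\P(\sigma_n\le s)\le sn^Ce^{-n}$. This proves nonexplosion. With $K=K_2+1$, the probability in the theorem is at most $n^{K+C}e^{-n}+(1-\delta_1)^n$.
\end{proof}

\begin{theorem}\label{thm:wr}
Consider a weakly reversible mass action network with arbitrary positive rate constants, on a communicating class where $a_1\not\equiv0$. Let $f$ grow at most polynomially. Then $\pi_c(f)$ is differentiable in $c$. From every initial state in the class, both estimators satisfy
\[
\E\S(t)\to\partial_c\pi_c(f)|_{c=c^*},\qquad\Var\S(t)\to v<\infty .
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:tail}, $\tau$ and $\sup_{s\le\tau}|X(s)|$ have moments of all orders, uniformly for $c$ near $c^*$. The same then holds for $\int_0^\tau|\phi(X(s))|\,ds$ whenever $\phi$ grows polynomially. This gives Assumption~\ref{as:basic} and the hypothesis of Theorem~\ref{thm:sens}. By \eqref{eq:bdg}, $\zeta^*$ also has all moments, so $\xi^\#\zeta^*\in L^2$. Apply Theorem~\ref{thm:main} and Corollary~\ref{cor:suff}(i).
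\end{proof}

\begin{remark}
Theorem~\ref{thm:wr} covers the network $\emptyset\rightleftharpoons S_1+S_2$, $S_2\rightleftharpoons2S_2$. This network is not exponentially ergodic \cite{KK}, so no function $V$ satisfies Assumption~\ref{as:drift}. The constants in Theorem~\ref{thm:tail} come from compactness arguments and are not explicit.
\end{remark}

\section{Two benchmarks for optimality}\label{sec:ex}
Throughout this section $\S$ is the CLR estimator and $c^*=1$.

\subsection{A switching gene}\label{sec:switch}
Consider the following mass action network with one copy of the gene. It is not weakly reversible.
\[
\mathrm{On}+S\xrightarrow{1}\mathrm{On}+2S,\quad\emptyset\xrightarrow{1}S,\quad
\mathrm{On}\xrightarrow{\lambda}\mathrm{Off},\quad\mathrm{Off}\xrightarrow{1}\mathrm{On},\quad
\mathrm{Off}+S\xrightarrow{\lambda'}\mathrm{Off}.
\]
Let $x$ be the number of $S$ molecules, and fix $1\le r<\lambda$. Put $V=K(1+x)^r$ when the gene is on and $V=(1+x)^r$ when it is off. As $x\to\infty$, the ratio $\L V/V$ tends to $r-\lambda(1-1/K)$ and $K-1-\lambda'r$, respectively. Choose $K$, and then $\lambda'$, so large that both limits are negative. Then Assumption~\ref{as:drift} holds.

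Take $f=x^\theta$ with $0<\theta\le r$, and $o=(1,\mathrm{On})$. Let channel $1$ be the first reaction ($l=1$) or the second ($l=0$). Suppose that $\lambda<2\theta+l$.

The gene evolves autonomously and stays on during $[0,t]$ with probability $e^{-\lambda t}$. Condition on this event. Then $Z$ is still a martingale, $x(s)$ is nondecreasing, and $N=x(t-1)$ has mean at least $e^{t-1}$. Moreover,
\[
A(t)\ge N^\theta-t\pi(f),\qquad\E[Z(t)^2\mid\mathcal F_{t-1}]\ge N^l .
\]
We have $N^l(N^\theta-t\pi(f))_+^2\ge N^{2\theta+l}/4-Ct^{2+l/\theta}$. By Jensen's inequality, for large $t$,
\[
\E\S(t)^2\ge C^{-1}t^{-2}e^{(2\theta+l-\lambda)t}.
\]
Bounded variance would force the mean to converge, by Theorem~\ref{thm:main}. So the variance is unbounded.

This covers all pairs with $p>0$ and $2p+q>1$:
\begin{itemize}
\item if $p>1/2$, take $l=0$, $r=1$ and $\theta=\min(p,1)$;
\item if $0<p\le1/2$, take $l=1$, $r=1/\min(q,1)$ and $\theta=pr$.
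\end{itemize}
In both cases $r<2\theta+l$, so $\lambda$ can be chosen in between. For Corollary~\ref{cor:lip}, take $\theta=l=1$ and $r<\lambda<3$ with $r$ close to $3$.

The choice $\theta=l=1$, $r=2$, $\lambda=5/2$ deserves mention. Here $f$ has bounded increments, and $f$ and all the intensities are $O(\sqrt V)$. By \eqref{eq:decay}, $\xi^\#\in L^2$ and Theorem~\ref{thm:sens} applies, so the mean converges to the sensitivity. Yet the variance is at least $C^{-1}t^{-2}e^{t/2}$.

\subsection{A bounded observable}
It remains to treat $p=0$ and $q\ge1$. Fix $1<\beta\le2$, and put $p_n=\frac12(n/(n+1))^\beta$. The states are $(n,\uparrow)$ and $(n,\downarrow,y)$, with $n\ge1$ and $y\in\{0,1\}$, viewed as points of $\N^3$. Let $o=(1,\uparrow)$. The transitions are as follows.
\begin{itemize}
\item From $(n,\uparrow)$ the chain moves to $(n+1,\uparrow)$ at rate $np_n$, and to $(n,\downarrow,0)$ at rate $n(1-p_n)$.
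\item In the down phase, $n$ decreases by one at rate $1$. From $n=1$ this jump leads to $o$.
\item In the down phase, $y$ flips in each direction at rate $2^n$. The flip $0\to1$ is channel $1$.
\end{itemize}
Put $K=4/(\beta-1)$, $V(n,\uparrow)=Kn2^n$ and $V(n,\downarrow,y)=2^n$. In the down phase with $n\ge2$ we have $\L_cV=-V/2$. In the up phase, Bernoulli's inequality gives
\[
\L_cV\le n2^n\Big(1-Kn\Big(1-\Big(\frac n{n+1}\Big)^{\beta-1}\Big)\Big)\le-V/K .
\]
So Assumption~\ref{as:drift} holds, and $a_1\le V$. Let $f$ be the indicator of the down phase.

The level $N$ at which a cycle turns down satisfies $\P(N=n)\asymp2^{-n}n^{-\beta}$. The path with $y$ forgotten is autonomous and determines $\tau$ and $\xi_s$. Given this path, $y=0$ with probability at least $1/2$ at each time of the down phase. So the conditional mean of $\zeta_s^2$ lies between $I_s/2$ and $I_s$, where $I_s$ is the integral of $2^n$ over the down phase up to time $s\wedge\tau$.

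Given $N=n$, the up phase has mean length at most $1+\log n$, and the down phase is a sum of $n$ unit exponentials. For large $n$, with conditional probability bounded below, we therefore have
\[
\tau\le2n,\qquad\xi\ge(1-\pi(f))n/2,\qquad I_\tau\ge2^n .
\]
In the other direction, $|\xi_s|\le\tau\wedge s$ and Cauchy--Schwarz give $\E[\eta_s^2\mid N=n]\le C(n\wedge s)^22^n$. Summing over $n$ yields $\E\eta_s^2\asymp s^{3-\beta}$ for large $s$. Since $k(s)\to0$, we obtain $\Delta(t)\asymp t^{2-\beta}$.

For $\beta<2$ the variance is unbounded, which completes the proof of Theorem~\ref{thm:drift}. For $\beta=2$ it is bounded, but $\liminf_t\Var\S(t)>v$. Thus the term $\Delta$ in Theorem~\ref{thm:main} cannot be omitted.

\appendix
\section{A martingale moment inequality}
Let $Y$ be a locally square integrable martingale with $Y(0)=0$ and jumps bounded by $b$. For $r\ge2$ and every stopping time $T$, the predictable form of Burkholder's inequality \cite{Bu,LLP} gives
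\begin{equation}\label{eq:bdg}
\E\sup_{s\le T}|Y(s)|^r\le C_r\big(\E\langle Y\rangle_T^{r/2}+b^r\big).
\end{equation}
We use it for $Y=Z$, where $b=1/c^*$ and $\langle Z\rangle_T=(c^*)^{-2}\int_0^Ta_1(X(s))\,ds$.

\section{The existence of a piecewise affine Lyapunov function}
The next lemma is a version of the convex trapping idea credited in the introduction.

\begin{lemma}\label{lem:affine}
Let $\varepsilon:[0,1]^d\to(0,\infty)$ be any function. There are $\gamma>0$, $t\in[0,1]$ and a finite family of functions $\ell(w)=r\cdot w+e(n)$, with slopes $r\in[0,1]^d$ independent of $n$, whose maximum $W$ has the following properties. First,
\[
0\le W(w)-t|w|=O(n^{1-\gamma})\quad\text{uniformly on }[1,\infty)^d .
\]
Second, for large $n$ and $w\in[1,n]^d$,
\[
\ell(w)\ge W(w)-n^\gamma\quad\Longrightarrow\quad|\log_nw_i-r_i|\le\varepsilon(r)\ \text{for all }i .
\]
\end{lemma}

\begin{proof}
For $\theta\in[0,1]$, call a finite family a \emph{$\theta$-family} if the following hold for some $\gamma>0$ and $0\le t\le\theta$.
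\begin{enumerate}
\item[(a)] The family contains $t|w|$, all slopes lie in $[0,t]^d$, and all offsets satisfy $0\le e(n)=O(n^{\theta-\gamma})$.
\item[(b)] For large $n$ and all $w\in[1,\infty)^d$, the inequality $\ell(w)\ge W(w)-n^\gamma$ implies $|\min(\log_nw_i,\theta)-r_i|\le\varepsilon(r)-\gamma$ for all $i$.
\end{enumerate}
By (a), $0\le W-t|w|=O(n^{\theta-\gamma})$, so a $1$-family proves the lemma.

We show by induction on $d$ that $\theta$-families exist for all $\theta$ and all functions $\varepsilon$. The zero function alone serves when $d=0$ or $\theta=0$. A $\theta$-family is also a $\theta'$-family for $\theta\le\theta'\le\theta+\gamma/2$. It therefore suffices to construct a $\theta$-family, $\theta>0$, assuming that families exist for all smaller values.

We choose numbers $0<\theta_1<\dots<\theta_d<\theta$ and, for each $I\subset\{1,\dots,d\}$, a family in the variables $w_I$. For $I=\emptyset$ take the zero function. Suppose the families with $|I|\le k$ have been chosen. Pick $\theta_{k+1}$ so close to $\theta$ that
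\begin{equation}\label{eq:choice}
\theta-\theta_{k+1}<\varepsilon(r_I,\theta\mathbf1_{I^c})
\end{equation}
for the finitely many slopes $r_I$ chosen so far. For each $I$ with $|I|=k+1$, pick a $\theta_{k+1}$-family for the function $r_I\mapsto\varepsilon(r_I,\theta\mathbf1_{I^c})$. It exists by induction if $k+1<d$, and because $\theta_d<\theta$ if $k+1=d$. Let $t_I<\theta$ be its constant in (a).

The new family consists of $\theta|w|$ and all the functions
\[
\ell(w_I)+\theta|w_{I^c}|+n^{\theta_{|I|}},\qquad I\ne\emptyset,
\]
where $\ell$ belongs to the family of $I$. Property (a) holds with $t=\theta$ for small $\gamma$. Let $\theta|w|+W_I$ be the maximum of the new members that come from $I$. Then, uniformly in $w$,
\[
W_\emptyset=0,\qquad W_I=(1+o(1))\,n^{\theta_{|I|}}-(\theta-t_I)|w_I|\quad(I\ne\emptyset).
\]
Take $\gamma<\theta_1$ small, and suppose that a member coming from $I$, with $|I|=k$, is within $n^\gamma$ of the overall maximum.

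If $k\ge1$, comparison with $W_\emptyset$ gives $|w_I|=O(n^{\theta_k})$. For $i\in I$, the truncations of $\log_nw_i$ at $\theta_k$ and at $\theta$ thus differ by $o(1)$. Property (b) of the family of $I$ then gives (b) for these coordinates.

For $i\notin I$, we have $W_{I\cup\{i\}}\le W_I+n^\gamma=o(n^{\theta_{k+1}})$. Since also $|w_I|=o(n^{\theta_{k+1}})$, this forces $w_i\ge n^{\theta_{k+1}}/C$. The slope in this coordinate is $\theta$, so (b) follows from \eqref{eq:choice} when $\gamma$ is small enough.
\end{proof}

\end{document}
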